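# Pulsating semi-waves and sharp asymptotics for the monostable Stefan problem in space-time periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional reaction-diffusion equation with Stefan free boundaries when the monostable reaction is periodic in both time and space. Ding, Du and Liang proved that a spreading speed exists, but the existence of a semi-wave remained open. We prove, without any KPP condition, that pulsating semi-waves exist and that every spreading solution converges to one. If the speed is not in resonance with the two periods, the semi-wave is unique up to phase and has a continuous profile. At resonance both properties can fail.

## 1. Introduction

Let $\mu>0$ and consider

$$
\begin{cases}
u_t=u_{xx}+f(t,x,u), & g(t)<x<h(t),\\
u(t,g(t))=u(t,h(t))=0,\\
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)).
\end{cases}\tag{1}
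$$

We also use the *one-sided* problem, in which $g\equiv-\infty$. Solutions are bounded, positive on the range $(g(t),h(t))$, and extended by zero outside it. For bounded continuous data both problems have unique global classical solutions and preserve order [3]. "Periodic" means $T$-periodic in $t$ and $L$-periodic in $x$. A *lattice translate* of $u$ is $u(t+jT,x+lL)$ with $j,l\in\mathbb Z$.

### Previous results

The model is due to Du and Lin [8]; see also [9].

* For $f=f(u)$, Du, Matsuzawa and Zhou [12] proved convergence to the semi-wave.
* For periodic $f=f(t,u)$, Du, Guo and Peng [6] found the semi-wave and the speed in the logistic case. Du, Ma and Wang [11] removed the KPP condition and proved convergence for a different boundary condition. Du and Ma [10] then did the same for (1).
* For periodic logistic $f=f(x,u)$, Du and Liang [7] proved existence and uniqueness of a pulsating semi-wave and deduced $h(t)/t\to c$.
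* KPP media that are almost periodic in $t$ alone or in $x$ alone are treated in [16, 17, 18].
* For $f$ periodic in both variables, the best result I know is that of Ding, Du and Liang [4]: $h(t)=ct+o(t)$. Their method avoids semi-waves. They write that such a semi-wave "appears difficult to obtain by the earlier approaches".

### Hypotheses

Throughout, $f\in C^\infty(\mathbb R^3)$ is periodic, $f(t,x,0)=0$, and $f\le0$ for large $u$. We assume:

* **(H1)** There is a smooth positive periodic $\phi$ such that $\varepsilon\phi$ is a strict subsolution of $u_t=u_{xx}+f$ for all small $\varepsilon>0$.
* **(H2)** This equation has exactly one positive periodic solution $p$, and $p$ is linearly stable: $\psi_t-\psi_{xx}-f_u(t,x,p)\psi=\lambda\psi$ for some $\lambda>0$ and some positive periodic $\psi$.
* **(H3)** Some solution of (1) with $u(0,\cdot)\le p(0,\cdot)$ *spreads*, meaning that $g\to-\infty$, $h\to\infty$ and $u-p\to0$ locally uniformly.

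Two classes of examples cover both model nonlinearities of [4].

**(E1)** Suppose $f>0$ for $0<u<1$, $f<0$ for $u>1$, and $f_u(\cdot,\cdot,1)\not\equiv0$. Take $\phi=p=1$. To get (H3), compare with a spreading solution for a small homogeneous combustion nonlinearity with upper state $1/2$ [9], and apply Lemma 1(c) below. Degenerate reactions such as $a(t,x)u^2(1-u)$ are allowed.

**(E2)** Suppose $f=u(a(t,x)-b(t,x)u)$ with $a,b>0$. Existence and uniqueness of $p$, and (H3), are in [3]. Take $\phi=p$. Since $p$ is a strict supersolution of the linearized equation, $\lambda>0$.

### Results

Following [18], a *semi-wave* is a solution $(U,H_U)$ of the one-sided problem, defined for all $t\in\mathbb R$, such that

$$U(t,x)-p(t,x)\to0\quad\text{as }H_U(t)-x\to\infty,\ \text{uniformly in }t.\tag{2}$$

We call $H_U$ its *front*. A *profile with speed $c$* is a function $\Phi(t,x,z)$, periodic in $(t,x)$, with the following properties:

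* $\Phi=0$ for $z\le-C$, and $\Phi\to p$ uniformly as $z\to\infty$;
* $\Phi(t,x,ct-x+\theta)$ is a semi-wave for every $\theta\in\mathbb R$.

Semi-waves arising from a profile are called *pulsating*.

**Theorem A.** *Assume (H1)–(H3). There is $c>0$ such that:*

1. *A profile with speed $c$, nondecreasing in $z$, exists. For every semi-wave, $H_U(t)-ct$ is bounded.*
2. *For every spreading solution of (1) there is a pulsating semi-wave $U$ such that, as $t\to\infty$,*
$$h(t)-H_U(t)\to0,\qquad h'(t)-H_U'(t)\to0,\qquad \sup_{x\ge0}|u(t,x)-U(t,x)|\to0 .$$

Reflection gives the same statement for $g$, with its own speed.

**Theorem B.** *Assume (H1)–(H3).*

1. *If $cT/L\notin\mathbb Q$, there is a continuous profile $\Phi$ such that every semi-wave equals $\Phi(t,x,ct-x+\theta)$ for exactly one $\theta$. Its front is $ct+\theta+\omega(t,ct+\theta)$, with $\omega$ continuous and periodic.*
2. *If $cT/L=r/n$ in lowest terms, a semi-wave is pulsating if and only if $U(t+nT,x+rL)\equiv U(t,x)$.*
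3. *If $f/u$ is strictly decreasing in $u>0$, then in both cases exactly one semi-wave has its front through any given point of the plane.*

**Corollary C.** *If $f$ is independent of $t$ (respectively of $x$), the semi-wave is unique up to translation in $t$ (respectively in $x$). Every spreading solution converges to a translate of it.*

For $f(x,u)$ this removes the logistic assumption from [7] and improves the error from $o(t)$ to $o(1)$ for (1). For $f(t,u)$ it recovers the convergence theorem of [10] when $f$ is smooth.

The irrationality condition cannot be dropped.

**Theorem D.** *Within class (E1):*

1. *There are a logistic $f$ and a nontrivial interval of values of $\mu$ on which $c$ is constant and no continuous profile exists.*
2. *There are $f$ and $\mu$ for which two pulsating semi-waves cross and the uniqueness in Theorem B(3) fails.*

### Method and credit

The starting point is the argument of Du, Ma and Wang [11]. They replace the KPP condition by sliding, which needs only the stability of the state behind the front. They apply Hopf's lemma at a time when two fronts touch, and they feed a limit of translates back into Fife–McLeod barriers [14].

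That argument slides along spatial translates of a wave, and our medium has no continuous symmetry. We slide instead along the family of steepest semi-waves. Steepness goes back to Kolmogorov, Petrovskii and Piskunov, and we use it as in [13, 19]. The period map acts on this family as a circle homeomorphism. (Circle flows arise for bistable Cauchy problems in [5].)

The main new tool is Lemma 8, which builds barriers by extrapolating from two neighbouring waves. It replaces the derivative of the profile in the Fife–McLeod construction. Combined with the summability idea from Denjoy's theorem [15, Ch. 12], it also excludes wandering intervals, although we prove no differentiability of the circle map.

## 2. Preliminaries

Let $K$ bound $|f_u|$ on the range of values considered. Fix $\eta\in(0,\min p)$ such that
$$|f_u(t,x,v)-f_u(t,x,p)|\le\lambda/2\quad\text{when }|v-p|\le\eta .$$
Positive constants $C$ and $\kappa$ may change from line to line.

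**Lemma 1.** *Consider solutions with a common upper bound and initial range of length at least $1$, from three time units after the initial time onwards. The following hold uniformly.*

*(a) We have $0<h'\le C$. All derivatives of $h'$, and of $u$ up to the boundary, are bounded. The same holds for $-g'$ when $g$ is finite.*

*(b) Given $\delta,R>0$ there is $\kappa>0$ such that $u(t,y)\ge\delta$ implies*
$$u(t,x)\ge\kappa\min\{1,\,x-g(t),\,h(t)-x\}\quad\text{for }|x-y|\le R .$$

*(c) Given $\kappa,\varepsilon>0$ there are $\tau,R$ such that $u(t,\cdot)\ge\kappa$ on $[x-R,x+R]$ implies $|u-p|(s,x)\le\varepsilon$ for $s\in[t+\tau,t+\tau+T]$. Also $u\le p+\varepsilon$ everywhere once time $\tau$ has elapsed.*

*Proof.* (a) Hopf's lemma gives $h'>0$. On $[t-1,t]$, compare $u$ with the solution of $v_s=v_{xx}+Kv$ on $x<h(t)$ with zero boundary value and constant initial value. This bounds $h'(t)$. Now straighten the boundary and iterate the $L^p$ and Schauder estimates, using $h'=-\mu u_x$ at each step.

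(b) Otherwise translates converge to a nontrivial nonnegative solution with an interior zero, or with zero slope at a boundary point. This contradicts the strong maximum principle or Hopf's lemma.

(c) The Cauchy solutions starting from a small multiple of $\phi$ and from a large constant are monotone along the times $t+jT$. Their limits are positive periodic solutions, hence equal $p$. So Cauchy solutions with data between two positive constants converge uniformly to $p$. The first claim follows by compactness as $R\to\infty$, and the second by comparison. ∎

Every semi-wave therefore satisfies

$$U\le p,\qquad U\ge\kappa\min\{1,H_U-x\},\qquad H_U'\ge\mu\kappa,\tag{3}$$

where $\kappa$ depends only on the rate in (2). The bounds in (a) are the same for all semi-waves.

Put
$$\mathcal NZ=Z_t-Z_{xx}-f(t,x,Z),\qquad \mathcal BZ=Z_t-\mu Z_x^2 .$$
A *subsolution* is a pair $(Z,X)$ with $Z$ bounded, $Z>0$ and $\mathcal NZ\le0$ for $x<X(t)$, and $Z=0$, $X'\le-\mu Z_x$ at $x=X(t)$. It is extended by zero. If $Z_x<0$ at $X$, the last inequality is equivalent to $\mathcal BZ\le0$ there. Supersolutions satisfy the reverse differential inequalities.

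**Comparison.** If a subsolution and a supersolution satisfy $Z_1\le Z_2$ and $X_1<X_2$ initially, both inequalities persist. Indeed, at a first contact of the fronts $X_1'\ge X_2'$, whereas Hopf's lemma gives $X_1'<X_2'$. The same proof applies when $Z_1$ is a two-sided solution. It also applies on $x\ge x_0$ when $Z_1\le Z_2$ at $x=x_0$.

For ordered one-sided solutions define the *mass distance*
$$m(t)=\int_{\mathbb R}|u_1-u_2|\,dx+\mu^{-1}|h_1-h_2| .$$

**Lemma 2.** *(a) $m(t)\le e^{K|t-s|}m(s)$.*

*(b) Let $u_1,u_2$ be solutions, both one-sided or both two-sided, whose ranges overlap at time $s$. Put $w=u_1-u_2$. Any finite alternating sequence of signs taken by $w(t,\cdot)$, $t>s$, is taken in the same order by $w(s,\cdot)$.*

*Proof.* Let $\rho=\operatorname{sech}(\varepsilon x)$, so that $|\rho''|\le\varepsilon^2\rho$.

(a) The Stefan condition gives
$$\frac d{dt}\Big(\int u\rho+\frac1\mu\int_0^{h}\rho\Big)=\int(u\rho''+f\rho).$$
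Subtract the two identities, apply Gronwall's inequality in either time direction, and let $\varepsilon\to0$.

(b) Take $\varepsilon=1$. Suppose a component $D$ of $\{w>0\}$ in $[s,t]\times\mathbb R$ misses the initial line. Let $D_\sigma$ be its section at time $\sigma$, and put
$$N(\sigma)=\int_{D_\sigma}w\rho+\frac1\mu\int_{D_\sigma\cap\{u_2=0\}}\rho .$$
The second domain consists of at most the two gaps $[h_2,h_1)$ and $(g_1,g_2]$. A gap enters or leaves $D$ only when its length is zero. Thus $N$ is continuous, locally Lipschitz for $\sigma>s$, and $N(s)=0$.

On each interval $(\alpha,\beta)$ of $D_\sigma$, multiply $w_t\le w_{xx}+Kw$ by $\rho$ and integrate by parts twice. The endpoint terms are nonpositive. If $h_2\in(\alpha,\beta)$, then $\beta=h_1$. In that case the kink at $h_2$ and the endpoint $h_1$ contribute
$$\mu^{-1}\big(h_2'\rho(h_2)-h_1'\rho(h_1)\big),$$
which cancels the derivative of the gap term. The left gap is handled in the same way. Hence $N'\le(K+1)N$ almost everywhere, so $N\equiv0$, a contradiction.

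Thus each point where $w(t,\cdot)\neq0$ is joined to the initial line by a path on which $w$ keeps its sign. Paths of opposite signs are disjoint, so the Jordan curve theorem shows that their order is preserved. ∎

Choose $\Lambda$ larger than the Lipschitz constant of all semi-waves. Let $\zeta$ be bounded and nondecreasing, zero on $(-\infty,0]$, smooth on $[0,\infty)$, and equal to $\Lambda\xi$ for $0\le\xi\le\max p/\Lambda$.

**Lemma 3 (bounded width).** *(i) A spreading solution has $\liminf_{t\to\infty}h'>0$. For every $\varepsilon>0$ there is $R$ such that $|u-p|\le\varepsilon$ for $t\ge R$ and $0\le x\le h(t)-R$.*

*(ii) For the one-sided solution with $u(0,x)=\zeta(y-x)$, the same holds for all $x\le h(t)-R$, uniformly in $y$.*

*Proof. Step 1.* In case (i) there are $t_0,\kappa_0>0$ such that

$$u(t,x)\ge\min\{\kappa_0,\,u(t,x+jL)\}\qquad(t\ge t_0,\ x\ge0,\ j\in\mathbb N).\tag{4}$$

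Take $t_0$ with $u\ge\frac12\min p$ on $[t_0,\infty)\times[0,L]$. Put $w(t,x)=u(t,x)-u(t,x+L)$ and
$$z(t)=\max\big(\{0\}\cup\{x\in[0,h(t)-L]:w(t,x)\le0\}\big).$$
Then $z$ is upper semicontinuous and $z<h-L$. Moreover $w\ge0$ for $x\ge z$, and $w(t,z(t))=0$ if $z(t)>0$. It suffices to bound $u$ below, independently of $t_1$, on the compact set
$$D=\{t_0\le t\le t_1,\ 0\le x\le z(t)+L\}.$$

Let $\varepsilon=\min_Du/\phi$ be attained at $(t,x)$. Suppose $\varepsilon$ is below a small constant independent of $t_1$. Then $\varepsilon\phi$ is a strict subsolution, $t>t_0$ and $x>L$, so $z(t)>0$. If $x=z(t)+L$, the minimum is also attained at $z(t)$. We may therefore assume $0<x<z(t)+L$.

At this point $(u-\varepsilon\phi)_{xx}\ge0$, so $(u-\varepsilon\phi)_t>0$. Hence $(s,x)\notin D$ for $s$ slightly less than $t$, that is, $z(s)<x-L<z(t)$. So $w(s,\cdot)>0$ on a fixed neighbourhood of $z(t)$. The strong maximum principle gives $w(t,z(t))>0$, a contradiction.

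In case (ii), comparison gives $u(t,x)\ge u(t,x+L)$, so (4) holds for all $x$.

*Step 2.* Let $v_0$ be the value at time $T$ of the solution in (H3). It has compact support and $v_0<p(0,\cdot)$. At some multiple of $T$, the solution starting from $v_0$ lies above $v_0(\cdot-L)$. By iteration its front is at least $c_1t-C$, with $c_1>0$.

Call $t$ *good* if $h'(t)\ge c_1/2$. In case (i), $u$ lies above $v_0$ at some multiple of $T$, so there are arbitrarily large good times. At such a time, Lemma 1(a,b) and (4) give $u(t,\cdot)\ge\kappa$ on $[0,h(t)-1]$. By Lemma 1(c), at a multiple of $T$ a bounded time later, $u$ lies above $v_0(\cdot-lL)$ with $lL\ge h(t)-C$. Hence
$$h(s)\ge h(t)+c_1(s-t)-C\qquad(s\ge t).$$
So there is another good time in $[t+1,t+C']$, with $C'$ independent of $t$.

Between these times, compare with the Dirichlet problem for $v_s=v_{xx}-Kv$ on $(0,h(t)-1)$. This gives $u(s,x)\ge\kappa'$ for all large $s$ and $1\le x\le h(s)-C$. Lemma 1(b,c) and local convergence to $p$ finish case (i).

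In case (ii) we may take $y\in[0,L]$. The same argument runs on the whole half-line with uniform constants. ∎

The next two lemmas are the contact and sliding arguments of [11], in a form that uses no translations.

**Lemma 4.** *Let $U,V$ be semi-waves.*

*(a) If $U\ge V$ and $U\ne V$, then $H_U>H_V$ at all times, and $U>V$ for $x<H_U$.*

*(b) If also $H_U(t)-H_V(t)\ge\delta$, then $(U-V)(t,\cdot)\ge\kappa$ on $[H_V(t)-R,H_V(t)]$. Here $\kappa>0$ depends only on $\delta$, $R$ and the rate in (2) for $U$.*

*(c) If $H_U\equiv H_V$, then $U=V$.*

*Proof.* (a) If the fronts meet at $t_0$, their difference has a minimum there. Their speeds then agree, and hence so do the boundary slopes. Hopf's lemma and the strong maximum principle force $U=V$ for $t\le t_0$, and so for all $t$. Thus the fronts never meet, and the strong maximum principle gives $U>V$.

(b) By (3), $U-V$ is bounded below at $x=H_V(t)$. Apply compactness and the strong maximum principle.

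(c) On the front, $U_x=-H_U'/\mu$ and $U_t=U_{xx}=H_U'^2/\mu$, and likewise for $V$. So $w=U-V$ is a bounded classical solution on $\mathbb R^2$ of $w_t=w_{xx}+bw$, with $b$ bounded. A nontrivial such solution has a discrete zero set at each time [1]. Since $w$ vanishes on half-lines, $w=0$. ∎

**Lemma 5 (sliding).** *Let $U$ be a semi-wave, and choose $R>0$ with $U\ge p-\eta$ for $x\le H_U-R$.*

*(a) If $V$ is a semi-wave and $H_V\le H_U-R$ for $t$ near $-\infty$, then $V\le U$.*

*(b) Let $V\le U$ be a semi-wave with $\liminf_{t\to-\infty}(H_U-H_V)>0$. There is $\varepsilon>0$ with the following property. If a subsolution $(Z,X)$ on $t\le t_1$ satisfies*
$$\|Z(t,\cdot)-V(t,\cdot)\|_\infty+|X(t)-H_V(t)|\le\varepsilon\quad\text{for }t\text{ near }-\infty,$$
*then $Z\le U$ and $X<H_U$ for all $t\le t_1$.*

*Proof.* In (a) put $(Z,X)=(V,H_V)$. In both cases there is $t_0$ such that, for $t\le t_0$,
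$$X<H_U,\qquad Z\le p+\eta,\qquad Z\le U\ \text{ for }x\ge H_U-R .$$
In case (b) this follows from Lemma 4(b) and the Lipschitz bound.

In the region $x<H_U-R$, the function $v=Z-U$ satisfies
$$v_t-v_{xx}\le\big(f_u(t,x,p)+\lambda/2\big)v$$
wherever it is positive. Hence $v(t,\cdot)\le Ce^{-\lambda(t-s)/2}\psi$ for $s<t\le t_0$. Let $s\to-\infty$, and use comparison after $t_0$. ∎

From here on we use only these lemmas and the periodicity of $f,p,\psi$.

## 3. Critical semi-waves

A function $v$ on $\mathbb R$ is *steeper* than $\bar v$ if there are no $x_1<x_2$ with $(v-\bar v)(x_1)<0<(v-\bar v)(x_2)$. This property passes to pointwise limits, and by Lemma 2(b) it is preserved in time. A semi-wave is *critical* if at every time it is steeper than every semi-wave.

For a critical $W$ and any semi-wave $U$, steepness and comparison give

$$H_W(t_0)>H_U(t_0)\ \Longrightarrow\ W\ge U\text{ and }H_W>H_U\text{ for all }t\ge t_0.\tag{5}$$

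**Proposition 6.** *For every $y\in\mathbb R$ there is exactly one critical semi-wave $(W_y,H_y)$ with $H_y(0)=y$. These waves are strictly ordered, depend continuously on $y$, and satisfy (2) uniformly in $y$.*

*Proof.* Solve the one-sided problem from time $-jT$ with datum $\zeta(y_j-x)$. The position of the front at time $0$ is continuous in $y_j$ by Lemma 2(a), and it increases by $L$ when $y_j$ does. Choose $y_j$ so that this position is $y$.

By the choice of $\Lambda$, the datum is steeper than every semi-wave. Lemmas 1–3 show that a subsequence converges, as $j\to\infty$, to a critical semi-wave. The rate in (2) is independent of $y$.

Two critical waves are each steeper than the other, so they are ordered at each time. One of the two orders holds along a sequence $t\to-\infty$, and hence always. Lemma 4(a) gives uniqueness and strict ordering. Compactness and uniqueness give continuity. ∎

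Lattice translates of critical waves are critical. With $F(y)=H_y(T)$ we get
$$W_y(t+T,x)=W_{F(y)}(t,x),\qquad W_{y+L}(t,x+L)=W_y(t,x).$$
So $F$ is an increasing homeomorphism with $F(y+L)=F(y)+L$. Poincaré's theory [15, Ch. 11] gives a number $c$ with the following properties.

* $|F^j(y)-y-jcT|\le L$ for all $y$ and all $j\in\mathbb Z$.
* If $cT/L=r/n$, then $G=F^n-rL$ has a fixed point.
* If $cT/L\notin\mathbb Q$, there is a continuous nondecreasing $\pi$ with $\pi(y+L)=\pi(y)+L$ and $\pi\circ F=\pi+cT$.

In particular $|H_y(t)-y-ct|\le C$, and $c>0$ by (3).

By telescoping, $\int(W_{y+L}-W_y)(0,x)\,dx=\int_0^Lp(0,x)\,dx$. Therefore
$$\mathcal M(y)=\int(W_y-W_0)(0,x)\,dx+y/\mu$$
is finite and increasing, and $\mathcal M(y+L)-\mathcal M(y)$ is constant. It is continuous by dominated convergence. The mass distance of $W_a$ and $W_b$ satisfies

$$m(jT)=|\mathcal M(F^jb)-\mathcal M(F^ja)|.\tag{6}$$

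Write $k=|H_a-H_b|$. Uniformly in $a,b,t$,

$$k(t)\to0\iff m(t)\to0 .\tag{7}$$

One direction is $k\le\mu m$. For the other, reduce to $t\in[0,T]$ and $a\in[0,L]$. By compactness and strict ordering, small $k(t)$ forces small $|a-b|$. Then use (6) and Lemma 2(a).

**Lemma 7.** *Every semi-wave $U$ lies between two critical ones. In particular $H_U(t)-ct$ is bounded.*

*Proof.* Take $R$ from Lemma 5 and an integer $j$ with $jL\ge R$. Suppose $H_U(t_0)\ge H_y(t_0)$ for some $t_0$. By (5), $H_U\ge H_y$ for $t\le t_0$. Lemma 5(a) then gives $U\ge W_{y-jL}$.

Taking $y=H_U(0)$ gives the lower bound. If $y>H_U(0)+jL$, the conclusion $U\ge W_{y-jL}$ is false. So $H_U<H_y$ at all times, and $U\le W_y$ by (5). ∎

**From families to profiles.** Suppose semi-waves $(U^\theta,H^\theta)$, $\theta\in\mathbb R$, satisfy (2) uniformly, have $|H^\theta(t)-ct-\theta|\le C$, and obey

$$U^\theta(t+jT,x+lL)=U^{\theta+jcT-lL}(t,x).\tag{8}$$

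Then $\Phi(t,x,z)=U^{z+x-ct}(t,x)$ is a profile, and $U^\theta(t,x)=\Phi(t,x,ct-x+\theta)$.

**Proof of Theorem B(2), and of Theorem A(1) in the rational case.** By Lemma 7 every profile has speed $c$. So pulsating waves satisfy $U(t+nT,x+rL)=U(t,x)$.

Conversely, suppose $U$ satisfies this identity. Then $U(t+jT,x+lL)$ depends only on $s=jcT-lL\in(L/n)\mathbb Z$. Call it $U^s$, and put $U^\theta=U^s$ for $s\le\theta<s+L/n$. This family gives a profile.

A fixed point of $G$ provides such a $U$ that is critical. Then $U^0$ and $U^{L/n}$ are ordered. The inequality $U^{L/n}\le U^0$ would give $U^{jL/n}\le U^0$ for all $j\ge0$, which is impossible. So this profile is nondecreasing in $z$. ∎

**Proof of Theorem B(3).** The critical fronts foliate the plane, so it suffices to show that every semi-wave $U$ is critical. Let $W=W_{H_U(0)}$. By (5), $H_U\ge H_W$ for $t\le0$. By (3) and the Lipschitz bound,
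$$\sigma=\inf\{U/W:\ t\le0,\ x<H_W(t)\}>0 .$$

Suppose $\sigma<1$. Along a minimizing sequence $H_U(t_i)-x_i$ is bounded, by (2) and $W\le p$. Lattice translates converge to semi-waves with $U^*\ge\sigma W^*$ up to some time. At that time they touch, either in the interior or at a common boundary point with equal slopes. But $\mathcal N(\sigma W^*)<0$, so this contradicts the strong maximum principle or Hopf's lemma.

Hence $U\ge W$, and $U=W$ by Lemma 4(a). ∎

## 4. Extrapolation from two waves

For a critical $U$, let $\tilde U$ be its extension to $x>H_U(t)$ by the cubic Taylor polynomial in $x$ at the front. The boundary conditions give, at the front,
$$U_x=-H_U'/\mu,\qquad U_{xx}=H_U'^2/\mu,\qquad U_{tx}=-(H_U''+H_U'^3)/\mu .$$
Taylor's formula then gives, for $|x-H_U|\le1$,

$$\mathcal N\tilde U=O\big((x-H_U)_+^2\big),\qquad \mathcal B\tilde U=\beta_U\tilde U+O\big((x-H_U)^2\big),\qquad \beta_U=\frac{H_U''}{H_U'}-H_U'^2 .\tag{9}$$

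Let $U\neq V$ be critical, with mass distance $m$ and $k=|H_V-H_U|$. Put $\iota=1$ if $V\ge U$ and $\iota=-1$ otherwise. Set
$$w=\iota(\tilde V-\tilde U).$$
The *layer* is the set $|x-H_U(t)|\le3k(t)$.

**Lemma 8.** *There are $m_0,C_0>0$, independent of $U$ and $V$, with the following properties.*

*(a) At every time, $\|V-U\|_\infty+k+|k'|+|k''|\le C_0m$.*

*(b) If $m(t)\le m_0$, then $0<w\le C_0m$ for $x\le H_U+3k$. In the layer, $w=\mu^{-1}H_U'\,k\,(1+O(m))$.*

*(c) Suppose $m\le m_0$ on a time interval $I$. Let $\delta\in C^1(I,[-1,1])$ and $Z=\tilde U+\delta w$. In $x\le H_U+3k$, the function $Z$ has exactly one zero $X(t)$. It is positive to the left of $X$ and has negative slope at $X$. The difference $X-H_U$ has the sign of $\delta$, and $|X-H_U|\le2|\delta|k$. Finally,*

$$|\mathcal NZ-\delta'w|\le C_0|\delta|\,m\,w\quad(x<X),\qquad |\mathcal BZ-\delta'w|\le C_0|\delta|\,m\,w\quad(x=X).\tag{10}$$

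*Proof.* By Lemma 2(a), the values of $m$ on time intervals of bounded length are comparable.

(a) The function $d=|V-U|$ satisfies $d_t\le d_{xx}+Kd$ to the left of both fronts, and $d\le Ck\le Cm$ elsewhere. On $[t-1,t]$ compare $e^{-K(s-t+1)}d(s,\cdot)$ with $Cm(t)$ plus the heat evolution of $d(t-1,\cdot)$. The $L^1$–$L^\infty$ bound for the heat kernel gives $\|d(t,\cdot)\|_\infty\le Cm(t)$.

Put $q_U(t,\xi)=U(t,H_U(t)-\xi)$ and $z=q_V-q_U$. Then $|z|\le Cm$, $z(t,0)=0$ and $k'=\iota\mu z_\xi(t,0)$. For $\xi>0$,
$$z_t-z_{\xi\xi}=-H_V'z_\xi-\mu z_\xi(t,0)\,\partial_\xi q_U+b_1z+b_2k,$$
where the coefficients and all their derivatives are uniformly bounded. Duhamel's formula for the Dirichlet heat semigroup gives, for $s<t\le s+1$,
$$\|z_\xi(t)\|_\infty\le \frac{Cm(s)}{\sqrt{t-s}}+C\int_s^t\frac{\|z_\xi(\sigma)\|_\infty}{\sqrt{t-\sigma}}\,d\sigma .$$
The singular Gronwall inequality yields $\|z_\xi\|_\infty\le Cm$. Successive $L^p$ and Schauder estimates then give $|z_{\xi t}|\le Cm$. This proves (a).

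We also need a consequence. For $|s|\le1$,
$$0\le k(t+s)\le k(t)+k'(t)s+Cm(t)s^2,$$
and we may take $C\ge C_0$. Choosing $s=-k'/(2Cm)$ gives

$$k'^2\le Cmk.\tag{11}$$

(b) Put $v=H_U'/\mu$, which is bounded below by (3). In the layer, Taylor expansion at the two fronts gives
$$w=vk+O(k|k'|+k^2),\qquad w_x=O(|k'|+k).$$
Together with (a) and Lemma 4(a), this proves (b). Using (11) we also obtain

$$k^2+w_x^2\le Cmk\le Cmw\quad\text{in the layer.}\tag{12}$$

(c) By the bound on $z_\xi$ and the last expansions, $|w|+|w_x|\le Cm$ for $x\le H_U+3k$. So, for a fixed small $r_0$ and small $m_0$, we have $Z_x<0$ on $[H_U-r_0,H_U+3k]$. By (3), $Z>0$ to the left of this interval. In the layer $Z_x=-v(1+O(m))$, and $Z(t,H_U)=\delta vk(1+O(m))$. The claims about $X$ follow.

Write $\alpha=\iota\delta$, so that $Z=(1-\alpha)\tilde U+\alpha\tilde V$. Suppressing $(t,x)$ in $f$,
$$\mathcal NZ-\delta'w=(1-\alpha)\mathcal N\tilde U+\alpha\mathcal N\tilde V+\big[(1-\alpha)f(\tilde U)+\alpha f(\tilde V)-f(Z)\big].$$
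The bracket is $O(|\delta|w^2)$. For $x<X$ the other two terms vanish outside the layer. Inside it they are $O(\delta^2k^2+|\delta|k^2)$ by (9). Now (b) and (12) give the first estimate in (10).

Next,
$$\mathcal BZ-\delta'w=(1-\alpha)\mathcal B\tilde U+\alpha\mathcal B\tilde V+\mu\alpha(1-\alpha)w_x^2 .$$
At $x=X$ we have $(1-\alpha)\tilde U=-\alpha\tilde V$. By (9), the first two terms on the right sum to
$$\alpha\tilde V(\beta_V-\beta_U)+O(|\delta|k^2).$$
Here $|\tilde V|\le Ck$, and $|\beta_V-\beta_U|\le Cm$ by (a). So (12) gives the second estimate. ∎

## 5. The irrational case

Assume $cT/L\notin\mathbb Q$. Suppose $\pi(y)<\pi(y')$. By uniform continuity of $\pi$, the numbers $F^jy'-F^jy$, $j\in\mathbb Z$, have a positive lower bound. By (7) and Lemma 2(a),

$$\inf_{t\in\mathbb R}\big(H_{y'}(t)-H_y(t)\big)>0 .\tag{13}$$

**Proposition 9.** *The function $\pi$ is strictly increasing.*

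*Proof.* Otherwise let $[a,b]$, $a<b$, be a maximal interval on which $\pi$ is constant. The intervals $F^j[a,b]$ are pairwise disjoint modulo $L$, because $\pi$ takes distinct values modulo $L$ on them. By (6), the mass distance of $U=W_b$ and $V=W_a$ satisfies
$$\sum_{j\in\mathbb Z}m(jT)\le\mathcal M(L)-\mathcal M(0).$$
By Lemma 2(a), $m\in L^1(\mathbb R)$ and $m(-\infty)=0$.

Fix $t_1$ with $m\le m_0$ on $(-\infty,t_1]$. Apply Lemma 8 with
$$\delta(t)=\exp\Big(-C_0\int_{-\infty}^tm\Big).$$
By (10), $(Z,X)$ is a subsolution for $t\le t_1$. It satisfies $X(t_1)>H_b(t_1)$. As $t\to-\infty$, both $\|Z-W_b\|_\infty$ and $X-H_b$ tend to $0$.

Let $y>b$. Then $\pi(y)>\pi(b)$. By (13), Lemma 5(b) applies to $W_b\le W_y$, and it gives $X(t_1)<H_y(t_1)$. Neither $X$ nor $t_1$ depends on $y$. Letting $y\downarrow b$ gives $X(t_1)\le H_b(t_1)$, a contradiction. ∎

Put $W^\theta=W_{\pi^{-1}(\theta)}$, with front $H^\theta$. This family is continuous and increasing, and it satisfies (8). It therefore gives a continuous profile that is nondecreasing in $z$. This completes Theorem A(1). The function $\omega(t,s)=H^{s-ct}(t)-s$ is continuous and periodic, and $H^\theta(t)=ct+\theta+\omega(t,ct+\theta)$.

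Since $\mathcal M\circ\pi^{-1}$ is uniformly continuous, (6) and Lemma 2(a) show that the mass distance of $W^\theta$ and $W^{\theta'}$ satisfies

$$\sup_{t\in\mathbb R}m(t)\to0\quad\text{as }\theta'\to\theta.\tag{14}$$

**Proof of Theorem B(1).** It remains to show that every semi-wave $U$ is some $W^\theta$. By Lemma 7 there is a largest $\theta$ with $W^\theta\le U$.

Suppose $\liminf_{t\to-\infty}(H_U-H^\theta)>0$. Then (14), Lemma 8(a) and Lemma 5(b) give $W^{\theta'}\le U$ for some $\theta'>\theta$, contrary to maximality.

So $H_U(t_i)-H^\theta(t_i)\to0$ along some sequence $t_i\to-\infty$. For any $\theta'>\theta$, (13) gives $H^{\theta'}(t_i)>H_U(t_i)$ for large $i$. By (5), $W^{\theta'}\ge U$ everywhere. Letting $\theta'\downarrow\theta$ gives $U=W^\theta$. ∎

## 6. Convergence

Call a critical wave $U$ *non-attracting* if there is $\tau>0$ with the following property. For every $\sigma>0$ there are $\kappa>0$ and critical waves $V_0,V_1,\dots$ such that:

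* $V_{j+1}$ lies between $U$ and $V_j$;
* the mass distance of $U$ and $V_j$ lies in $[\kappa,\sigma]$ for $t\in[j\tau,(j+1)\tau]$.

In the irrational case every $W^\theta$ is non-attracting. Take all $V_j=W^{\theta'}$ with $\theta'$ close to $\theta$, and use (13) and (14).

In the rational case at least one critical wave is non-attracting. Indeed, $G$ has a fixed point $b$ such that $G^{-1}(b')$ lies between $b$ and $b'$ for points $b'\neq b$ arbitrarily close to $b$. If $G$ is the identity, any $b$ works. Otherwise take a component of $\{y:G(y)\ne y\}$. Let $b$ be its left endpoint if $G(y)>y$ there, and its right endpoint if $G(y)<y$. Now put
$$U=W_b,\qquad \tau=nT,\qquad V_j=W_{G^{-j}(b')}.$$
On $[j\tau,(j+1)\tau]$ the pair $(U,V_j)$ is a lattice translate of $(U,V_0)$ on $[0,\tau]$. So $U$ is non-attracting, and so are its translates by multiples of $L$.

**Lemma 10 (barriers).** *Let $U$ be non-attracting and $0<\gamma\le\lambda/4$. There are $C,\kappa,R'>0$ such that, for all small $\delta_0>0$, there are pairs $(Z^\pm,X^\pm)$ on $t\ge0$ with*
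$$\|Z^\pm-U\|_\infty+|X^\pm-H_U|\le C\delta_0e^{-2\gamma t},$$
$$\pm(Z^\pm-U)\ge\kappa\delta_0e^{-2\gamma t}\quad\text{for }x\le H_U(t)-R'.$$
*Between the times $j\tau$, $Z^+$ is a supersolution and $Z^-$ is a subsolution. At those times $(Z^+,X^+)$ can only jump up and $(Z^-,X^-)$ can only jump down. Hence comparison applies to both.*

*Proof.* Choose a small $\sigma\le m_0$ with $C_0\sigma\le\gamma/2$, and take the corresponding $V_j$. Let $w_j,k_j$ belong to the pair $(U,V_j)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $j\tau\le t<(j+1)\tau$ define
$$\delta=\delta_0e^{-\gamma(t+j\tau)},\qquad E=\kappa_1\delta_0e^{-2\gamma t}\,\psi\,\chi(H_U-x),\qquad Z^\pm=\tilde U\mp\delta w_j\pm E .$$
The constant $\kappa_1$ is fixed below. Note that $1\le\delta/(\delta_0e^{-2\gamma t})\le e^{\gamma\tau}$.

Since $E$ vanishes near the front, Lemma 8 provides the zero $X^\pm$, at which we cut off $Z^\pm$. For small $\delta_0$, $Z^\pm>0$ to the left of $X^\pm$. As $\delta'=-\gamma\delta$, (10) gives
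$$\pm\mathcal N(\tilde U\mp\delta w_j)\ge\tfrac\gamma2\delta w_j,\qquad \pm\mathcal BZ^\pm\ge0\ \text{ at }X^\pm .$$

Fix $R\ge2$ with $U\ge p-\eta/2$ for $x\le H_U-R$. In that region, for small $\delta_0$, the term $E$ adds at least $(\lambda/2-2\gamma)E\ge0$ to $\pm\mathcal NZ^\pm$.

For $1\le H_U-x\le R$, the contribution of $E$ is at most $C\kappa_1\delta$ in absolute value. There $w_j\ge\kappa_2>0$ uniformly in $j$, by (7) and Lemma 4(b). Choose $\kappa_1$ with $C\kappa_1\le\gamma\kappa_2/2$. Then $\pm\mathcal NZ^\pm\ge0$ for all $x<X^\pm$.

Far behind the front, $w_j\to0$ uniformly by (2). So $E$ dominates $\delta w_j$ for $x\le H_U-R'$, with $R'$ independent of $\delta_0$. This gives the second stated bound. The first follows from Lemma 8.

It remains to check the jumps. At $t=(j+1)\tau$ we have $k_{j+1}\le k_j$. To the left of both $H_U$ and $H_{V_{j+1}}$, the ordering gives $w_{j+1}\le w_j$. When $V_j\le U$, this uses that $\tilde V_j\le0$ just beyond its front. For $|x-H_U|\le3k_{j+1}$, Lemma 8(b) gives $w_{j+1}\le(1+C\sigma)w_j$.

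We may assume $\sigma$ was chosen with $1+C\sigma\le e^{\gamma\tau}$. Since $\delta$ is multiplied by $e^{-\gamma\tau}$ at the jump, the product $\delta w$ does not increase on $x\le H_U+3k_{j+1}$. This region contains the old $X^+$ and both new fronts. As $E$ is continuous in time, the jumps have the stated directions. ∎

Now let $u$ be a spreading solution. We first show that, for some $\gamma_0>0$,

$$|u-p|(t,0)\le Ce^{-\gamma_0t}.\tag{15}$$

By Lemma 3 and its reflection, there is $c_2>0$ with $|u-p|\le\eta$ for $|x|\le c_2t$ and large $t$. For small $\nu>0$, the function $A\psi e^{-\nu c_2t}\cosh\nu x$ is a supersolution of
$$v_t-v_{xx}=\big(f_u(t,x,p)+\lambda/2\big)v .$$
For large $A$ it exceeds $\eta$ on the parabolic boundary of that region. It therefore dominates $|u-p|$, which proves (15).

Take integers $j_i\to\infty$ and $l_i$ with $h(j_iT)-l_iL$ bounded. Put
$$u_i(t,x)=u(t+j_iT,x+l_iL),\qquad h_i(t)=h(t+j_iT)-l_iL .$$
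By Lemmas 1 and 3, a subsequence converges to a semi-wave $(U_\infty,H_\infty)$. The convergence of $u_i$ is uniform on $x\ge-l_iL$, locally in $t$, and $h_i\to H_\infty$ in $C^1_{\rm loc}$.

**Lemma 11.** *Let $U\ne U_\infty$ be non-attracting.*

* *If $U\ge U_\infty$, then $\limsup_{t\to\infty}(h_i-H_U)\le0$ for all large $i$.*
* *If $U\le U_\infty$, then $\liminf_{t\to\infty}(h_i-H_U)\ge0$ for all large $i$.*

*Proof.* Use Lemma 10 with $2\gamma\le\gamma_0$.

Let $U\ge U_\infty$. By Lemma 4(a) and the bounds in Lemma 10, for small $\delta_0$,
$$X^+(0)>H_\infty(0),\qquad \inf_{x\le H_\infty(0)}(Z^+-U_\infty)(0,x)>0 .$$
By the convergence above and Lemma 1(c), $u_i(0,\cdot)\le U_\infty(0,\cdot)+o(1)$ on all of $\mathbb R$. So for large $i$ we have $u_i(0,\cdot)\le Z^+(0,\cdot)$ and $h_i(0)<X^+(0)$. Comparison gives $h_i<X^+$ for all $t\ge0$.

Let $U\le U_\infty$. In the same way, for small $\delta_0$ and large $i$, we have $X^-(0)<h_i(0)$ and $Z^-(0,x)\le u_i(0,x)$ for $x\ge-l_iL$. On the line $x=-l_iL$, (15) gives, for large $i$ and all $t\ge0$,
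$$u_i\ge p-Ce^{-\gamma_0(t+j_iT)}\ge p-\kappa\delta_0e^{-2\gamma t}\ge Z^- .$$
Comparison gives $h_i>X^-$. Finally, $X^\pm-H_U\to0$. ∎

**Proof of Theorem A(2).** It suffices to find a pulsating $U$ with $h-H_U\to0$. Indeed, along any sequence of times tending to infinity, the same lattice translates of $u$ and $U$ then subconverge to semi-waves with a common front. These coincide by Lemma 4(c), which gives the other two limits.

*Irrational case.* Define $\theta(t)$ by $h(t)=H^{\theta(t)}(t)$. By Theorem B(1), $U_\infty=W^{\theta_0}$ for some $\theta_0$. Let $\varepsilon>0$ and apply Lemma 11 to $W^{\theta_0\pm\varepsilon}$. With (13) this gives, for some $i$ and all large $t$,
$$H^{\theta_0-2\varepsilon}(t)<h_i(t)<H^{\theta_0+2\varepsilon}(t).$$
By (8), $\theta(t)$ eventually stays in an interval of length $4\varepsilon$. Hence it has a limit $\theta_*$, and $h-H^{\theta_*}\to0$ by (14).

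*Rational case.* By Lemma 7, $U_\infty$ lies strictly between two translates of a non-attracting wave. Lemma 11 shows that $h(t)-ct$ is bounded.

We now use a zero-number argument in the spirit of [2]. Put
$$w(t,x)=u(t+nT,x+rL)-u(t,x),\qquad D(t)=h(t+nT)-rL-h(t).$$
We claim that $D\ge0$ for all large $t$ or $D\le0$ for all large $t$. We may assume $D(t_0)\ne0$ for some $t_0$ so large that the two ranges overlap.

We always have $g(t+nT)-rL<g(t)$. So, near time $t_0$, $w$ is nonzero near both ends of the common range. Inside that range it solves a linear parabolic equation with bounded coefficients. Such a solution has finitely many zeros [1].

By Lemma 2(b), the number of sign changes of $w(t,\cdot)$ is nonincreasing, hence eventually constant. The leftmost sign is always positive. So this number is even when $D(t)>0$ and odd when $D(t)<0$. The claim follows.

Consequently $h(t+jnT)-jrL$ is bounded and eventually monotone in $j$. It converges locally uniformly to a function $H$ with $H(t+nT)=H(t)+rL$, and so $h-H\to0$.

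Let $U$ be a subsequential limit of $u(t+jnT,x+jrL)$. Both $U$ and $U(t+nT,x+rL)$ are semi-waves with front $H$. They coincide by Lemma 4(c), so $U$ is pulsating by Theorem B(2). ∎

**Proof of Corollary C.** Let $f$ be independent of $t$. Each time translate of $p$ is an entire solution between positive constants, so it equals $p$ by the proof of Lemma 1(c). By uniqueness of the principal eigenfunction, $\psi$ is also independent of $t$.

Sections 3–6 therefore apply with any time period. By Lemma 7, $c$ does not depend on this choice. Choose $T$ with $cT/L$ irrational. By Theorem B(1), a semi-wave is determined by $H_U(0)$. Time translates of one wave realize every value of $H_U(0)$, so they are all the semi-waves. Theorem A(2) gives convergence.

If $f$ is independent of $x$, vary $L$ instead. ∎

## 7. Proof of Theorem D

For $\beta\ge1$, let $Q_\beta$ be the decreasing solution on $(-\infty,0]$ of
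$$Q''+Q'+\beta Q(1-Q)=0,\qquad Q(-\infty)=1,\quad Q(0)=0 .$$
It exists because the branch of the unstable manifold of $(1,0)$ with $Q<1$ spirals into the origin of the phase plane.

**(1)** Let $b(z)=\frac12\big(3-\cos(2\pi z/L)\big)$, $T=L$, and
$$f=b(x-t)\,u(1-u).$$
For $y\in\mathbb R$ consider
$$P''+P'+b(z)P(1-P)=0\quad(z<y),\qquad P(y)=0,\quad P(-\infty)=1 .$$
The subsolution $Q_1(\cdot-y)$ and the supersolution $1$ give a positive solution $P_y$. It is unique by the ratio argument used for Theorem B(3), and so it depends continuously on $y$. The function $P_y(x-t)$ is a semi-wave exactly when $\mu=S(y)$, where $S(y)=1/|P_y'(y)|$.

As $L\to\infty$, compactness and uniqueness give $P_0\to Q_1$ and $P_{L/2}(\cdot+L/2)\to Q_2$ in $C^1_{\rm loc}$. Since $Q_2\ge Q_1$, Hopf's lemma gives $|Q_2'(0)|>|Q_1'(0)|$. So $S$ is nonconstant for large $L$. For every $\mu\in[\min S,\max S]$ there is a semi-wave of speed $1$, and hence $c=1$.

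Fix such a $\mu$. The problem is invariant under $(t,x)\mapsto(t+s,x+s)$, so
$$W_y(t+s,x+s)=W_{H_y(s)-s}(t,x).$$
Thus $(s,y)\mapsto H_y(s)-s$ is a continuous flow on $\mathbb R$. If $W_y$ is pulsating, the orbit of $y$ is periodic, and hence constant. Then $W_y=P_y(x-t)$ and $S(y)=\mu$.

Suppose a continuous profile existed. By Theorem B(3) its members would be waves $W_{y(\theta)}$. By strict ordering $y(\theta)$ would be continuous, and $y(\theta+L)=y(\theta)+L$. So every $W_y$ would be pulsating, and $S\equiv\mu$. This is a contradiction.

**(2)** Let $f_0=u(1-u)$, $Q=Q_1$ and $\mu=1/|Q'(0)|$. For small $\varepsilon>0$ consider three solutions of the equation for $Q$:

* $Q(z+\varepsilon)$;
* the solution with value $Q(-2)$ and slope $Q'(-2)+\varepsilon$ at $z=-2$;
* $Q(z-\varepsilon)$.

Glue them from left to right with a fixed partition of unity whose transitions lie close to $-2$, one on each side. We obtain a smooth $P$ on $(-\infty,\varepsilon]$ such that $P-Q$ has the sign of $z+2$ for $z\le0$. The residual
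$$e=-(P''+P'+f_0(P))$$
is $O(\varepsilon)$ and is supported in a compact set $J\subset(-3,-1)\setminus\{-2\}$.

Take $0<\varepsilon'<\min_J|P-Q|$ and $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. With $z=x-t$, define
$$f(t,x,u)=f_0(u)+\sum_{j\in\mathbb Z}e(z-4j)\,\chi_0\!\left(\frac{u-P(z-4j)}{\varepsilon'}\right),$$
where a term is zero unless $z-4j\in J$.

The perturbation is $O(\varepsilon)$, and it is supported where $u$ is within $O(\varepsilon)$ of $[Q(-1),Q(-3)]$. So $f$ belongs to class (E1), with $T=L=4$. The terms with $j\ne0$ vanish on the graphs of $P$ and $Q$. The term with $j=0$ vanishes on the graph of $Q$ and equals $e$ on the graph of $P$.

Hence $P(x-t)$ and $Q(x-t)$ are pulsating semi-waves, and they cross. The first is not steeper than the second, so it is not critical. It and $W_\varepsilon$ are distinct semi-waves whose fronts pass through $(0,\varepsilon)$. ∎
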